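\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\Cost}{\nm{Cost}}
\newcommand{\Opt}{\nm{OptCost}}
\newcommand{\Price}{\nm{Price}}
\newcommand{\Inv}{\nm{Inv}}
\newcommand{\Pre}{\nm{Pre}}
\newcommand{\Fin}{\nm{Fin}}
\newcommand{\cmax}{\nm{cmax}}
\newcommand{\qfin}{q_{\nm{fin}}}
\newcommand{\uc}[1]{{#1}\!\uparrow}

\begin{document}

\title{\bf Deciding Time-Bounded Reachability in Multi-Clock Timed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study timed networks, in which a finite controller synchronizes an unbounded number of identical processes with real-valued clocks. With two clocks per process, even control-state reachability is undecidable. We show that a bound on the elapsed time, with no bound on the number of processes or steps, makes reachability decidable for any number of clocks, and Ackermann-complete. This extends to monadic second-order specifications, and optimal costs are computable for prices of either sign. In unbounded time, control-state reachability remains decidable if the periods in which processes use several clocks have bounded length.
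\end{abstract}

\section{Introduction}
\noindent
Timed automata \cite{AD94} describe systems with a fixed number of clocks. Two closely related models lift this restriction. In a \emph{timed Petri net} \cite{AN01}, every token has its own clock. In a \emph{timed network} \cite{AJ03}, a finite controller synchronizes arbitrarily many copies of one timed automaton. With a single clock per token or process, control-state reachability is decidable in continuous time \cite{AJ03,AN01}, although its complexity is very high \cite{HSS12}. Abdulla and Mayr \cite{AM11} showed that the optimal cost of reaching a control-state is computable when prices are nonnegative.

Small extensions of this setting are undecidable. It suffices to give each process a second clock \cite{ADM04}, to ask for an exact marking \cite{VFC99}, to put invariants on the ages of tokens \cite{JJM09}, or to allow negative prices \cite{AM09}. The known decidable cases with several clocks give up a part of the model. For example, they use discrete time \cite{ADM04}, forbid strict guards \cite{ADM05}, or drop the controller \cite{ARZS15}.

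A separate line of work keeps the model and bounds the time horizon. Ouaknine, Rabinovich and Worrell \cite{ORW09} showed that language inclusion for timed automata and monadic second-order logic with metric constraints become decidable over bounded time. Positive results followed for alternating timed automata \cite{JORW10}, for classes of hybrid automata \cite{BDGORW11} and, recently, for the approximation of weighted timed games \cite{VO26}. None of these models has an unbounded population of interacting components.

Here we ask whether a time bound restores decidability for timed networks and timed Petri nets. To our knowledge, this was not known for any of the four extensions above. The bound does not make the problem finite, since arbitrarily many processes can take arbitrarily many steps at distinct times. Nor do the usual well-quasi-order arguments apply, since processes with two clocks can form linked structures.

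{\bf\noindent Our contribution.}
We answer the question positively, for all four extensions at once.
\begin{itemize}
\item Time-bounded reachability is decidable for networks with any number of clocks, strict guards and invariants. Both the global behavior and the behavior of every single process may be constrained in monadic second-order logic. The optimal cost is computable for arbitrary integer prices (Theorem~\ref{thm:main}).
\item The problem is Ackermann-complete. Hardness holds for control-state reachability with two clocks and two time units (Theorem~\ref{thm:hard}).
\item Without a bound on the total time, control-state reachability is decidable for computations that return, at bounded intervals, to configurations where each process uses only one clock (Theorem~\ref{thm:phase}). This contains the one-clock result of \cite{AJ03}. It also extends the cost-threshold result of \cite{AM11} to priced tokens with several clocks (Corollary~\ref{cor:cost}).
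\end{itemize}

{\bf\noindent Outline of the Techniques.}
Our method comes from \cite{AM11}. There, a phase of a computation in which almost no time passes is simulated by a net with one simultaneous transfer, and hence by a net with one inhibitor arc. Reachability in such nets serves as an oracle for a single phase, and a generalized Valk-Jantzen construction combines the phases. We show that one transfer is enough for any bounded amount of time and any number of clocks.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:sample} reduces real-valued costs to integer ones. In Section~\ref{sec:stack} we list the steps of a computation in the order of the fractional parts of their times. This is the stacking construction of \cite{ORW09}. It turns each process into a finite automaton, and we observe that the passage of time acts on this automaton as an \emph{idempotent} map. In Section~\ref{sec:sweep} we count the processes in each state of the automaton, in the manner of \cite{GS92}. Idempotence lets a single zero test implement the passage of time. Section~\ref{sec:main} gives the main result and its limits. Section~\ref{sec:phase} uses it as the oracle of a phase construction in unbounded time. Proofs that are not given in the text are in the appendix.

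\section{Timed Networks}\label{sec:model}

\paragraph{Preliminaries}
For a subset $B$ of a quasi-ordered set, $\uc{B}$ is its upward closure. A \emph{basis} of an upward-closed set $V$ is a finite set $B$ with $\uc{B}=V$. In a well-quasi-order (wqo), every upward-closed set has a basis and every increasing chain of such sets stabilizes. By \emph{Ackermann} we mean the complexity class $\mathbf{F}_\omega$, which is closed under primitive recursive reductions \cite{Sch16}.

A \emph{timed word} over a finite alphabet $A$ is a finite sequence $(a_1,t_1)\dots(a_m,t_m)$ with $a_i\in A$ and real times $0\le t_1\le\dots\le t_m$. The symbol $\bowtie$ ranges over $<,\le,=,\ge,>$. A \emph{guard} over a set $X$ of clocks is a conjunction of constraints $x\bowtie c$ with $x\in X$ and $c\in\nat$.

\paragraph{Timed Networks}
A \emph{timed network} $\net$ has finite sets $Q$ of control-states, $P$ of places, $X$ of clocks, $E$ of edges and $R$ of rules, together with an initial control-state $q_0$ and an initial place $p_0$. Each place $p$ has a guard $\Inv(p)$, its \emph{invariant}. An \emph{edge} $(p,g,Y,p')$ has a source place $p$, a guard $g$, a set $Y\subseteq X$ of clocks to reset, and a target place $p'$. A \emph{rule} has the form $(q,e_1\dots e_l,q')$ with $q,q'\in Q$, $l\ge0$ and $e_1,\dots,e_l\in E$. A function $\Price:P\cup R\to\ints$ assigns prices. We write $\cmax$ for the largest constant in a guard or invariant, and put $K=\cmax+1$.

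\paragraph{Computations}
A \emph{configuration} consists of a control-state and finitely many processes. Each process has a place and its own valuation of $X$ in the nonnegative reals, which must satisfy the invariant of the place. A configuration is \emph{initial} if the control-state is $q_0$ and all processes are in $p_0$ with all clocks at $0$. The number of processes is arbitrary.

There are two kinds of steps between configurations. A \emph{timed step} adds the same positive amount to all clocks. A \emph{discrete step} with rule $(q,e_1\dots e_l,q')$ changes the control-state from $q$ to $q'$ and lets $l$ distinct processes take the edges $e_1,\dots,e_l$. A process that takes $(p,g,Y,p')$ must be in $p$ and satisfy $g$. It moves to $p'$ and sets its clocks in $Y$ to $0$.

A \emph{computation} is a finite sequence of steps, and its \emph{duration} is the total time elapsed. Its \emph{trace} is the timed word over $R$ formed by its discrete steps. The \emph{local trace} of a process is the timed word over $E$ formed by the edges that this process takes.

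\paragraph{Costs}
For a computation $\pi$ of duration $d$, let $\nm{rate}(t)$ be the sum, over all processes, of the price of the place occupied at time $t$. This is well defined except at finitely many times. Let $\nm{fire}(\pi)$ be the sum of the prices of the rules fired, with multiplicity. Then
\[
\Cost(\pi)=\nm{fire}(\pi)+\int_0^d \nm{rate}(t)\,dt .
\]

\paragraph{Specifications}
A \emph{sentence} over $A$ is a closed monadic second-order formula about the positions of a timed word. Its atoms are $a(y)$ for $a\in A$, $y<z$, $y\in Z$, and the metric atoms
\[
t(y)\bowtie c,\qquad t(z)-t(y)\bowtie c \qquad(c\in\ints),
\]
where $t(y)$ is the time of position $y$. Sentences can express pointwise metric temporal logic with past operators, acceptance by a timed automaton, and the negations of both.

\paragraph{The Time-Bounded Problems}
An \emph{instance} $\inst=(\net,T,\Phi,\Psi)$ consists of a network, a horizon $T\in\nat$, a sentence $\Phi$ over $R$ and a sentence $\Psi$ over $E$. A computation is \emph{successful} if it starts in an initial configuration, its duration is at most $T$, its trace satisfies $\Phi$, and every local trace satisfies $\Psi$.

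The \emph{time-bounded reachability problem} asks whether a successful computation exists. In \emph{control-state reachability}, $\Phi$ prescribes the last control-state and $\Psi$ is true. By prescribing the last place of every process, $\Psi$ expresses exact reachability. By negating a specification in $\Phi$, one obtains time-bounded model checking and inclusion in the language of a timed automaton.

Let $\Opt(\inst)$ be the infimum of the costs of successful computations, or $\infty$ if there are none. The \emph{cost-threshold problem} asks whether $\Opt(\inst)\le v$ for a given $v\in\ints$.

\paragraph{Relation to Other Models}
The priced timed Petri nets of \cite{AM11} are networks with one clock. A token is a process, an input arc is an edge into a waste place, and a read arc is a loop. An output arc chooses the age of a new token from an interval. To model this, we let spare processes in $p_0$ reset their clock at any time, and we use a dedicated process to delay the start of the net by $K$ time units. The output arc then takes a spare process whose clock lies in the interval. This supplies all ages in $[0,K]$, and no guard distinguishes larger ages from $K$. The auxiliary places have price $0$.

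A target marking with integer ages is checked by a last rule that removes its tokens, while $\Psi$ requires all processes to end in auxiliary places. A controller with clocks of its own is modeled by a dedicated process.

\section{Computations in Sampled Form}\label{sec:sample}
\noindent
We first make the behavior of a process independent of the moment at which the computation ends. An instance is \emph{normal} if two conditions hold. First, $\Phi$ implies that all times are smaller than $T$. Second, $\Psi$ implies that the local trace ends with an edge into a place $\nm{done}$ that has invariant true and price $0$.

\begin{lemma}\label{lem:normal}
Every instance can be effectively transformed into a normal one whose successful computations have the same set of costs.
\end{lemma}

Next we replace the integral in the cost by one measurement per time unit. Let $\pi$ have duration $d$. Call $\theta\in(0,1)$ \emph{admissible} if it is not the fractional part of $d$ or of the time of a discrete step. The \emph{sampled cost} of $\pi$ at $\theta$ is the integer
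\[
\Cost_\theta(\pi)=\nm{fire}(\pi)+\sum_{j\in\nat,\ j+\theta<d}\nm{rate}(j+\theta).
\]
The following lemma plays the role of the $\delta$-form of \cite{AM11} and the corner-point abstraction of \cite{BBBR07}. Its proof is related to digitization \cite{HMP92}.

\begin{lemma}\label{lem:sample}
Let $\pi$ be a computation from an initial configuration.
\begin{enumerate}
\item $\Cost(\pi)=\int_0^1\Cost_\theta(\pi)\,d\theta$.
\item For every admissible $\theta$ and every $\epsilon>0$ there is a computation $\pi'$ with the same sequence of discrete steps such that $|\Cost(\pi')-\Cost_\theta(\pi)|<\epsilon$. If $\pi$ is successful for some instance, then so is $\pi'$.
\end{enumerate}
\end{lemma}

Hence costs and sampled costs have the same infimum. This holds over the successful computations of an instance, and also over all computations that reach a given control-state. In particular, $\Opt(\inst)\in\ints\cup\{-\infty,\infty\}$. The samples can be taken by the network itself, which gives the next lemma.

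\begin{lemma}\label{lem:rules}
Every instance can be effectively transformed into a normal one with the same value of $\Opt$ in which all places have price $0$.
\end{lemma}

\section{Stacked Words}\label{sec:stack}
\noindent
Fix $T\ge1$ and an alphabet $A$, and let $A_T=A\times\{0,\dots,T-1\}$. The second component of a letter is its \emph{column}. A \emph{stacked word} over $A$ has the form
\[
w=B_0\,\#\,B_1\,\#\cdots B_m\,\#
\]
with $m\ge0$ and possibly empty \emph{blocks} $B_i\in A_T^*$. A \emph{timing} of $w$ is a sequence $0=f_0<f_1<\dots<f_m<1$.

Together, $w$ and a timing define a timed word. An occurrence of $(a,j)$ in $B_i$ contributes the letter $a$ at time $j+f_i$. The occurrences are ordered by column, and from left to right within a column. Every timed word with times in $[0,T)$ arises in this way. Thus reading $w$ from left to right sweeps through all $T$ time units in parallel, and $\#$ advances to the next fractional part. (See Appendix A for an example.)

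The first two claims below adapt \cite{ORW09} to words with simultaneous letters. The third is the property that we need for networks.

\begin{lemma}\label{lem:stack}
Let $\Phi$ be a sentence over $A$.
\begin{enumerate}
\item Whether the timed word of a stacked word satisfies $\Phi$ does not depend on the timing.
\item The set $L(\Phi)$ of stacked words for which it does is effectively regular.
\item The transition function $\delta$ of the minimal complete deterministic automaton of $L(\Phi)$ satisfies $\delta(s,\#\#)=\delta(s,\#)$ for every state $s$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let the positions $y,z$ have columns $j,k$ and lie in the blocks $B_i,B_{i'}$. Then
\[
t(z)-t(y)=(k-j)+(f_{i'}-f_i),
\]
and the second summand lies in $(-1,1)$. The comparison with an integer is therefore determined by $k-j$ and by the sign of $f_{i'}-f_i$. This sign is zero if no $\#$ lies between $y$ and $z$. Otherwise it is positive exactly when $y$ is to the left of $z$. Likewise, $t(y)\bowtie c$ is determined by $j$ and by whether some $\#$ precedes $y$. The order of the timed word is determined by the columns and the order of $w$.

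So each atom of $\Phi$ is equivalent to a formula about $w$ that does not mention the timing. We substitute these formulas and restrict all quantifiers to positions not labeled $\#$. This proves (1), and (2) follows from the effective equivalence of monadic second-order logic and finite automata \cite{Tho97}.

For (3), take any words $u,u'$. Then $u\#u'$ is a stacked word iff $u\#\#u'$ is. In that case the second word only has an additional empty block, which is not the first block. A timing of the first word extends to the second without changing the timed word. By (1), one word is in $L(\Phi)$ iff the other is. Hence $u\#$ and $u\#\#$ have the same residual language, and they lead to the same state of the minimal automaton. Every state is reached by some $u$.
\end{IEEEproof}

\section{Encoding Computations with One Zero Test}\label{sec:sweep}
\noindent
A \emph{one-test net} has finitely many control-states and finitely many counters over $\nat$, one of which is called $z$. An ordinary transition changes the control-state, subtracts a vector of naturals if this is possible, and then adds a vector of naturals. A \emph{test} changes only the control-state and requires $z=0$. A run is \emph{accepting} if it leads from the initial to the final control-state, which are distinct, with all counters zero at both ends. This is the model of Petri nets with one inhibitor arc.

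\begin{theorem}[\cite{Rei08,Bon11,GCL25}]\label{thm:onetest}
It is decidable whether a one-test net has an accepting run. The problem is in Ackermann \cite{GCL25}.
\end{theorem}

We now label transitions with letters or with the empty word.

\begin{lemma}\label{lem:sweep}
For a normal instance one can construct a one-test net with the following property. A word labels an accepting run iff it is a stacked word over $R$ whose timed word is the trace of a successful computation.
\end{lemma}
\begin{IEEEproof}
\emph{Separating the processes.}
Consider a timed word over $E$. Just before position $y$, a clock $x$ has the value $t(y)-t(y')$, where $y'$ is the last earlier position that resets $x$. If there is no such position, the value is $t(y)$. Call the word \emph{valid} if the following hold:
\begin{itemize}
\item its edges form a path from $p_0$, and the zero valuation satisfies $\Inv(p_0)$;
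\item before each edge, the valuation satisfies the guard and the invariant of the source;
\item after each edge, the valuation satisfies the invariant of the target.
\end{itemize}
Validity is expressed by a sentence, and we let $\Psi^*$ be its conjunction with $\Psi$. Let $\Phi^*$ state that $\Phi$ holds and that the rules form a path of control-states from $q_0$.

An \emph{assignment} for a word of rules consists of a number $n$ and a choice of a process in $\{1,\dots,n\}$ for each edge of each rule occurrence. The edges of one occurrence must get distinct processes. We claim that a timed word over $R$ is the trace of a successful computation iff it satisfies $\Phi^*$ and has an assignment under which the timed word of each of the $n$ processes satisfies $\Psi^*$.

Necessity is clear. For sufficiency, fire the rules at the given times with the assigned processes. All guards hold by validity. Invariants are convex, so the invariant of a process holds throughout each wait for its next edge. After its last edge the process is in $\nm{done}$, whose invariant is true. The duration is less than $T$. This proves the claim.

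Now let $w$ be a stacked word over $R$ with an assignment. The \emph{projection} of $w$ to a process keeps every $\#$. It replaces $(r,j)$ by $(e,j)$ if the process is assigned the edge $e$ of this occurrence, and erases $(r,j)$ otherwise. Under a common timing, the timed word of the projection is the timed word of the process. So we must recognize the words in $L(\Phi^*)$ that have an assignment with all projections in $L(\Psi^*)$. By Lemma~\ref{lem:stack}, this condition is independent of the timing.

\emph{Counting the processes.}
Let $\mathcal C$ be a deterministic automaton for $L(\Phi^*)$. Let $\mathcal D$ be the minimal complete deterministic automaton for $L(\Psi^*)$, with states $S$, initial state $s_0$ and transition function $\delta$. Call $s\in S$ \emph{stable} if $\delta(s,\#)=s$. By Lemma~\ref{lem:stack}(3), every state of the form $\delta(s,\#)$ is stable.

The net has one counter for each $s\in S$, whose units we call tokens. All transitions update the extra counter $z$ so that it equals the number of tokens on unstable states. The net runs $\mathcal C$ in its control and works as follows.
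\begin{itemize}
\item At the start, it puts any number of tokens on $s_0$.
\item To read $(r,j)$, where $r$ has the edges $e_1\dots e_l$, it chooses $s_1,\dots,s_l\in S$ and removes one token from each, with multiplicity. It then adds one token to each $\delta(s_h,(e_h,j))$.
\item To read $\#$, it enters an auxiliary control-state. There it repeatedly moves one token from some unstable $s$ to $\delta(s,\#)$. It leaves this control-state by the test $z=0$.
\item When $\mathcal C$ accepts, it may enter the final control-state. There it can remove tokens from accepting states of $\mathcal D$.
\end{itemize}
Consider the reading of $\#$. A token that is moved becomes stable, so it is moved only once. The test ensures that all unstable tokens are moved. Stable tokens stay where they are. Thus the net applies $\delta(\cdot,\#)$ to every token.

Given an assignment, we represent each process by a token in the state that $\mathcal D$ has reached on its projection. If $w\in L(\Phi^*)$ and all projections are accepted, this gives an accepting run. Conversely, given an accepting run, name the tokens at the start and, at each move, pick any token on the required counter. This defines an assignment in which each token follows $\mathcal D$ on its projection. All tokens are removed in the end, so all projections are accepted.
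\end{IEEEproof}

For costs, we give integer weights to the ordinary transitions. The weight of a run is the sum of the weights of its transitions.

\begin{lemma}\label{lem:weight}
For weighted one-test nets, the existence of an accepting run of weight at most $v$ is in Ackermann. The infimum of the weights of accepting runs is computable as an element of $\ints\cup\{-\infty,\infty\}$.
\end{lemma}

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
For timed networks with any number of clocks, the time-bounded reachability problem and the cost-threshold problem are decidable and in Ackermann. The value $\Opt(\inst)\in\ints\cup\{-\infty,\infty\}$ is computable.
\end{theorem}
\begin{IEEEproof}
A successful computation exists iff $\Opt(\inst)<\infty$. By Lemma~\ref{lem:rules} we may assume that $\inst$ is normal and that only rules have nonzero prices. Take the net of Lemma~\ref{lem:sweep}. Give weight $\Price(r)$ to the transitions labeled $(r,j)$, and weight $0$ to all others. The weights of its accepting runs are exactly the costs of the successful computations. Now apply Theorem~\ref{thm:onetest} and Lemma~\ref{lem:weight}.

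The most expensive part of the construction is the translation of sentences into automata, which takes a tower of exponentials. So the reduction is primitive recursive and preserves membership in Ackermann.
\end{IEEEproof}

Exact reachability contains the reachability problem for ordinary Petri nets, which is Ackermann-hard \cite{CO21,Ler21}. With a second clock, the same hardness appears for the weakest of our questions.

\begin{theorem}\label{thm:hard}
Time-bounded control-state reachability is Ackermann-hard for networks with two clocks and no invariants, with $T=2$.
\end{theorem}

The proof of Lemma~\ref{lem:sweep} spends the one available zero test on the passage of time. It also relies on each process keeping its clocks to itself. Neither restriction can be dropped.

\begin{theorem}\label{thm:undec}
Time-bounded reachability is undecidable, for two clocks, no invariants and $T=2$, in each of the following extensions.
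\begin{enumerate}
\item Rules may test one fixed place for emptiness.
\item A rule may exchange clock values between two of its processes.
\end{enumerate}
\end{theorem}

\section{The Phase Construction in Unbounded Time}\label{sec:phase}
\noindent
Many systems have no global deadline, but return regularly to a simple state. We show that it is enough to bound the time between these returns.

\subsection{Phases}
Fix a clock $x_0$ and a set of \emph{idle} places that contains $p_0$. We require that idle places have invariant true, and that every edge leaving an idle place tests only $x_0$ and resets all other clocks. So only $x_0$ matters for a process in an idle place, and we call its value the \emph{age} of the process. The remaining places are unrestricted. A configuration is \emph{quiet} if all its processes are in idle places. Some rules may be declared \emph{barriers}.

Fix $T\ge1$. A \emph{phase} is a computation of duration at most $T$ that starts in a quiet configuration and uses a barrier at most as its first discrete step. A computation is \emph{$T$-phased} if it is a concatenation of phases. Thus a barrier can fire only in a quiet configuration, and every stretch without a quiet configuration lasts at most $T$. The number of phases is unbounded. In a one-clock network without invariants or barriers, all places can be declared idle. Then every computation is $T$-phased, after splitting its delays.

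A process in a quiet configuration is \emph{old} if its age exceeds $\cmax$. As in \cite{AJ03,AN01}, the \emph{region} of a quiet configuration is a tuple $(q,b_\infty,b_0,b_1\dots b_k)$. Here $q$ is the control-state and $b_\infty$ is the multiset of the places of old processes. Every other process is recorded by its place and the integer part of its age. Those of integer age form the multiset $b_0$. The rest are grouped by the fractional part of their age into nonempty multisets $b_1,\dots,b_k$, in increasing order.

We write $\gamma\le\gamma'$ if the region $\gamma$ results from $\gamma'$ by deleting processes. This order is decidable, and it is a wqo by the lemmas of Dickson and Higman.

Fix a control-state $\qfin$. Let $\Fin$ be the set of regions from which some phase ends in $\qfin$. For a finite set $U$ of regions, let $\Pre(U)$ be the set of regions from which some phase ends in a quiet configuration with region in $\uc{U}$.

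\begin{lemma}\label{lem:mono}
The existence of such phases depends only on the region of the starting configuration. The sets $\Fin$ and $\Pre(U)$ are upward-closed and decidable.
\end{lemma}

\subsection{Computing the Bases}
The usual backward search cannot proceed step by step here, because our wqo covers only the quiet configurations. We cross a whole phase at once, by the generalized Valk-Jantzen construction of \cite{AM11} (the original version for vectors is in \cite{VJ85}).

\begin{theorem}[\cite{AM11}]\label{thm:gvj}
Let $V$ be an upward-closed and recursively enumerable subset of a decidable wqo. If $V\subseteq\uc{B}$ can be decided for every finite set $B$, then a basis of $V$ is computable.
\end{theorem}

The required test concerns infinitely many starting regions. Theorem~\ref{thm:main} decides it, since both ends of a phase can be described by a sentence.

\begin{lemma}\label{lem:oracle}
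Given finite sets $U,B$ of regions, one can decide whether $\Fin\subseteq\uc{B}$ and whether $\Pre(U)\subseteq\uc{B}$.
\end{lemma}

\begin{theorem}\label{thm:phase}
Given a network with idle places and barriers, $T\ge1$ and $\qfin$, it is decidable whether some $T$-phased computation leads from an initial configuration to $\qfin$.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:mono} and~\ref{lem:oracle} and Theorem~\ref{thm:gvj}, we can compute bases of $\Fin$ and of $\Pre(U)$. Let $U_0$ be a basis of $\Fin$, and let $U_{i+1}$ be the union of $U_i$ with a basis of $\Pre(U_i)$. By Lemma~\ref{lem:mono} and induction, $\uc{U_i}$ consists of the regions from which $\qfin$ is reachable in at most $i+1$ phases.

Since $\le$ is a decidable wqo, we find an $i$ with $\uc{U_{i+1}}=\uc{U_i}$, and the chain is constant from then on. The answer is positive iff some element of $U_i$ lies below the region of an initial configuration. This means that its control-state is $q_0$ and all its processes are in $p_0$ with age $0$.
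\end{IEEEproof}

Phases arise by themselves when the use of several clocks has a price, since a budget then limits how long the network can avoid quiet configurations.

\begin{corollary}\label{cor:cost}
Consider a network without barriers in which all prices are nonnegative and the places of price $0$ are exactly the idle ones. Given $v\in\nat$, it is decidable whether the infimum of the costs of reaching $\qfin$, with no bound on time, is at most $v$.
\end{corollary}

For one clock and no invariants, this is the cost-threshold result of \cite{AM11}. The corollary allows any number of clocks, as well as invariants, on the priced places. A second clock cannot also be allowed on the places of price $0$, by \cite{ADM04}.

\section{Conclusion and Extensions}\label{sec:conclusion}
\noindent
Over a bounded time horizon, a timed network with any number of clocks is described by a Petri net with one inhibitor arc. Hence reachability, model checking and cost optimization are all solvable, and reachability is Ackermann-complete. Combined with the phase construction of \cite{AM11}, this also gives a decidable class of multi-clock networks in unbounded time.

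Theorem~\ref{thm:main} extends directly to guards of the form $x-y\bowtie c$ on the clocks of one process. The difference of two clocks is a difference of reset times, so validity is still expressed by a sentence.

Several questions remain. We have not determined the complexity of time-bounded control-state reachability with one clock and no invariants. We give no complexity bound for Theorem~\ref{thm:phase}, or for deciding whether $\Opt(\inst)=-\infty$. Finally, our computations are finite, and the encoding does not cover infinitely many steps within bounded time.

\appendix

{\bf\noindent Appendix A. Example}

\smallskip
Let $T=2$. Each process must take an edge $a$, which resets $x$, and then an edge $b$ into $\nm{done}$. Each rule consists of one edge and has the same name.

First let $b$ have the guard $x=1$. The trace $(a,0.2)(a,0.7)(b,1.2)(b,1.7)$ is given by the timing $0,\ 0.2,\ 0.7$ and the stacked word
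\[
\#\,(a,0)(b,1)\,\#\,(a,0)(b,1)\,\# .
\]
Its two projections are
\[
\#\,(a,0)(b,1)\,\#\,\# \quad\mbox{and}\quad \#\,\#\,(a,0)(b,1)\,\# .
\]
A process that has read only $(a,0)$ is in an unstable state. Unless it reads $(b,1)$ within the same block, the next $\#$ sends it to the rejecting sink.

Now let $b$ have the guard $x<1$. The local trace $(a,0.7)(b,1.2)$ is stacked as $\#\,(b,1)\,\#\,(a,0)\,\#$. The process takes $b$ first, and its state remembers that an $a$ is still owed. This corresponds to the debts used in \cite{AM11}.

\bigskip
{\bf\noindent Appendix B. Proofs of Section~\ref{sec:sample}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:normal}]
Add a control-state $\nm{end}$ and the place $\nm{done}$. From every old control-state, a rule $\nm{stop}$ without edges leads to $\nm{end}$. In $\nm{end}$, rules $\nm{retire}$ move one process from any old place to $\nm{done}$, without a guard. The new rules have price $0$, and the new horizon is $T+1$.

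The new global sentence says that $\nm{stop}$ occurs at a time at most $T$, that the trace before it satisfies $\Phi$, and that all later steps occur at the same time as $\nm{stop}$. The new local sentence says that the last edge is a retirement and that the edges before it satisfy $\Psi$. This instance is normal. Its successful computations consist of an old successful computation, an instantaneous retirement of all processes, and possibly a final delay. The last two parts cost nothing.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sample}]
For (1), split the integral of $\nm{rate}$ at the integers and exchange sum and integral.

For (2), let $h$ be an increasing bijection of $[0,1]$, extended by $h(j+f)=j+h(f)$ for $j\in\nat$. For all times $t,t'$ and all integers $c$,
\[
t-t'\bowtie c \iff h(t)-h(t')\bowtie c .
\]
Obtain $\pi'$ by moving each configuration of $\pi$ from its time $t$ to the time $h(t)$. Every clock value is the difference between the current time and either a reset time or $0=h(0)$. So guards, invariants, sentences and integer bounds on the duration are all preserved. Moreover, $\Cost_{h(\eta)}(\pi')=\Cost_\eta(\pi)$ for all admissible $\eta$.

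The function $\eta\mapsto\Cost_\eta(\pi)$ is bounded, and it is constant on an interval around $\theta$. Choose $h$ to map this interval onto an interval of length sufficiently close to $1$, and apply (1) to $\pi'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rules}]
By Lemma~\ref{lem:normal}, assume that the instance is normal. A successful computation can then be prolonged to duration $T$ without changing its cost or its sampled costs.

For each place $p$, add a loop $s_p$ with no guard and no reset. For each control-state $q$, add the \emph{sample} rule $(q,s_p,q)$ with price $\Price(p)$. Then set the prices of all places to $0$. The new global sentence says:
\begin{itemize}
\item all times are below $T$, and the steps other than samples satisfy $\Phi$;
\item the times of samples are not integers, and any two of them differ by an integer;
\item no sample differs in time by an integer from a step that is not a sample.
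\end{itemize}
Only finitely many integers are relevant, so this is expressible. The new local sentence says that the edges other than samples satisfy $\Psi$, and that there is exactly one sample in each interval $(j,j+1)$ with $0\le j<T$.

The new instance is normal. Up to a final delay, its successful computations arise from an old successful computation $\pi$ of duration $T$ and an admissible $\theta$, by sampling every process at every time $j+\theta$. The cost of such a computation is $\Cost_\theta(\pi)$. By Lemma~\ref{lem:sample}, the infimum is unchanged.
\end{IEEEproof}

\bigskip
{\bf\noindent Appendix C. Proofs of Section~\ref{sec:sweep}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:weight}]
Add two counters $c^+$ and $c^-$ that accumulate the positive weights and the absolute values of the negative weights. At the end, add $v$ to $c^-$ if $v\ge0$, and add $-v$ to $c^+$ otherwise. Then allow the net to decrement both counters together, or $c^-$ alone. Both can be emptied iff the weight is at most $v$. Theorem~\ref{thm:onetest} gives the first claim.

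If there is no accepting run, the infimum is $\infty$. Otherwise we find one, say of weight $v_0$, and test the thresholds $v_0-1,v_0-2,\dots$ until one fails. This terminates unless the infimum is $-\infty$. It remains to semi-decide that case, so that both procedures can be run in parallel. We use an embedding of runs in the style of \cite{Jan90,Ler11,Bon11}.

Order configurations by equality of control-states and componentwise on counters. A \emph{step} is a pair of a configuration and a transition fired from it. Order steps by equality of transitions and by their configurations. Cut an accepting run into \emph{segments} at every configuration with $z=0$. A test always forms a segment by itself.

For segments, let $\sigma\sqsubseteq\sigma'$ if the first and last configurations of $\sigma$ lie below those of $\sigma'$, and the steps of $\sigma$ embed into those of $\sigma'$ in Higman's ordering. For accepting runs, let $\rho\sqsubseteq\rho'$ if the segments of $\rho$ embed into those of $\rho'$ in the same way. This is a decidable wqo, by the lemmas of Dickson and Higman. We claim that the infimum is $-\infty$ iff there are accepting runs $\rho\sqsubseteq\rho'$ such that $\rho'$ has smaller weight than $\rho$. This condition is semi-decidable.

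If the infimum is $-\infty$, then an infinite sequence of runs with decreasing weights contains such a pair.

Conversely, take such a pair. Cut $\rho'$ before and after the image of each step of $\rho$, and at both ends of the image of each segment. At each cut, the configuration of $\rho'$ is $c+u$, where $c$ is the corresponding configuration of $\rho$ and $u\ge0$. At the two ends of $\rho'$ we have $u=0$. There are two kinds of pieces. An \emph{old} piece fires a transition of $\rho$, from $c+u$ to $c'+u$. A \emph{new} piece leads from $c+u$ to $c+u'$.

A piece that contains a test is either that test alone, or a new piece that lies outside the images of the segments. In both cases it begins and ends with $z=0$. So its vectors $u,u'$ vanish on $z$.

Let $k\ge1$. An old piece can be fired from $c+ku$, and it then leads to $c'+ku$. A new piece can be repeated $k$ times, leading from $c+ku$ to $c+ku'$. Indeed, repetition number $a=0,\dots,k-1$ is the original piece shifted by $(k-1-a)u+au'\ge0$. All these shifts vanish on $z$ whenever the piece contains a test. We obtain an accepting run of weight
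\[
\nm{weight}(\rho)+k\bigl(\nm{weight}(\rho')-\nm{weight}(\rho)\bigr),
\]
which tends to $-\infty$.
\end{IEEEproof}

\bigskip
{\bf\noindent Appendix D. Proofs of Section~\ref{sec:main}}

\smallskip
The \emph{stamp} of a clock is the current time minus its value. Both proofs link processes through equal stamps, as in \cite{ADM04}. The clocks are $x$ and $y$. A \emph{fresh} process is one that has never left $p_0$, so both its clocks show the global time.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}]
Consider a vector addition system with states in which each transition increments or decrements one counter. It is Ackermann-hard to decide whether a given state is reachable with all counters zero, starting from zero \cite{CO21,Ler21}. The network works in two stages.

\emph{Recording.} At time $0$, a fresh process moves to the place $\nm{open}$. A transition with operation $a$ is simulated by a rule that does three things.
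\begin{itemize}
\item The process in $\nm{open}$ checks $x>0$, resets $y$ and moves to the place $\nm{log}_a$.
\item A fresh process checks $x<1$, resets $x$ and moves to $\nm{open}$.
\item If $a$ increments counter $i$, another fresh process moves to the place $c_i$. If $a$ decrements counter $i$, a process moves from $c_i$ to the place $r_i$.
\end{itemize}
Thus a run of the system is simulated at times $t_1,\dots,t_m$ with $0=t_0<t_1<\dots<t_m<1$. The $k$-th log process has the stamps $(t_{k-1},t_k)$ on $(x,y)$. The process left in $\nm{open}$ has the stamp $t_m$ on $x$.

\emph{Replay.} From the target state, the controller may start the second stage by moving a fresh process to the place $\nm{cur}$. A replay rule discards the process in $\nm{cur}$ under the guard $y=1$, and moves a process from some $\nm{log}_a$ to $\nm{cur}$ under the guard $x=1$. If $a$ increments counter $i$, the rule also discards a process from $r_i$. The last rule enters $\qfin$. It requires $y=1$ in $\nm{cur}$ and $x=1$ in $\nm{open}$.

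By induction, after $k$ replay steps the process in $\nm{cur}$ has the stamp $t_k$ on $y$. So the next step occurs at time $1+t_k$, and it needs a process with the stamp $t_k$ on $x$. The only candidate is log process $k+1$, or the process in $\nm{open}$ if $k=m$. Hence the whole log is replayed in order, before time $2$.

The replay can be completed iff every counter was decremented at least as often as it was incremented. Since the counters start at zero and are never negative, this holds iff the recorded run ends with all counters zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:undec}]
We reduce from the halting problem for two-counter machines \cite{Min67}. We may assume that a halting machine first empties its counters.

(1) Use the log of the previous proof, and let $c$ be the place that can be tested. During the recording, keep the first counter in $c$ and test it faithfully. Guess the outcomes of the tests on the second counter, and log all operations, including these outcomes. When the machine halts, $c$ is empty. During the replay, carry out the logged operations of the second counter on $c$. The replay can be completed iff the log is the true halting run.

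(2) The global sentence requires that the machine is simulated at strictly increasing times in $(0,1)$. Each counter has a \emph{head} process, chosen at time $0$, and a place of \emph{cells}. The value $n$ is represented by stamps $s_0<\dots<s_n$. The head has the stamps $(s_n,s_0)$ on $(x,y)$, and the cells have the stamps $(s_{k-1},s_k)$ for $1\le k\le n$.
\begin{itemize}
\item To increment, a fresh process resets both clocks, exchanges $x$ with the head, and becomes a cell.
\item To decrement, some cell exchanges $x$ with the head and moves to the place $\nm{check}$. Its stamps are then equal iff it was the cell with $k=n$.
\item To claim that the counter is zero, a fresh process resets both clocks, exchanges both with the head, and moves to $\nm{check}$. Its stamps are then equal iff $n=0$.
\end{itemize}
As long as all processes sent to $\nm{check}$ have equal stamps, the representation is maintained and the simulation is faithful. After the machine has halted, a process may leave $\nm{check}$ under the guard $x=1\wedge y=1$. We require that the machine halts and that no process ends in $\nm{check}$. This is possible, and then before time $2$, iff the machine really halts.
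\end{IEEEproof}

\bigskip
{\bf\noindent Appendix E. Proofs of Section~\ref{sec:phase}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mono}]
For a fixed number of processes, the network is a timed automaton. Add one clock that is $0$ at the start of the phase and is compared with $T$. In an idle place, the clocks other than $x_0$ are reset before they are read, so we may take them to be $0$ at the start.

Two quiet configurations with the same region are then, up to renaming processes, region-equivalent in the sense of \cite{AD94}. That equivalence is a time-abstract bisimulation with a finite, computable quotient. This gives the first claim and decidability.

Additional idle processes need not move, have no invariant, and do not affect quietness. So they preserve every phase, and they can only enlarge the final region. This gives upward closure.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:oracle}]
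Let $V$ be $\Fin$ or $\Pre(U)$. We build an instance with horizon $T+2K$ that has a successful computation iff $V\not\subseteq\uc{B}$, and apply Theorem~\ref{thm:main}.

Extend the network by a new initial control-state $\nm{pre}$ and a control-state $\nm{post}$. Add a new initial place $\nm{pool}$ and a place $\nm{seen}$, both with invariant true. For every idle place $p$ and every old control-state $q$, add the following rules.
\begin{itemize}
\item In $\nm{pre}$, the rule $\nm{put}_p$ moves a process from $\nm{pool}$ to $p$ and resets all its clocks.
\item The rule $\nm{go}_q$ leads from $\nm{pre}$ to $q$, and $\nm{halt}_q$ leads from $q$ to $\nm{post}$.
\item In $\nm{post}$, the rules $\nm{show}_p$ and $\nm{old}_p$ move a process from $p$ to $\nm{seen}$. Their guards are $x_0=K$ and $x_0>\cmax$, respectively.
\end{itemize}
The global sentence requires a $\nm{go}$ step at time $K$ and a $\nm{halt}$ step at a time $t_h\le K+T$. It allows a barrier only directly after $\nm{go}$, and $\nm{old}$ steps only at time $t_h$. Ignoring the processes left in $\nm{pool}$, the part between $\nm{go}$ and $\nm{halt}$ is then a phase. It remains to describe its two ends.

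\emph{The start.} A process put at position $y$ has age $K-t(y)$ at the start of the phase. All ages in $[0,K]$ can be produced, and hence all regions. The starting region lies above a given region $\gamma$ iff the control-states agree and there are distinct $\nm{put}$ positions, one for each process of $\gamma$, with the right places and ages.

The conditions on a single age compare $t(y)$ with integers. If the ages at $y$ and $y'$ have the integer parts $k$ and $k'$, then comparing their fractional parts amounts to comparing $t(y')-t(y)$ with $k-k'$. So a sentence can state that the starting region lies above $\gamma$. We add its negation for every $\gamma\in B$.

\emph{The end.} For $V=\Fin$, we require that the $\nm{halt}$ step is $\nm{halt}_{\qfin}$, and the local sentence is true.

For $V=\Pre(U)$, the local sentence requires every process to end in $\nm{pool}$, in $\nm{seen}$ or in an idle place. Only processes in idle places can move after $\nm{halt}$, so this says that the phase ends in a quiet configuration. A step $\nm{show}_p$ at position $y$ certifies a process that was in $p$ at time $t_h$ with age $K-(t(y)-t_h)$. A step $\nm{old}_p$ certifies an old process in $p$. Every process of a quiet configuration can be certified by time $t_h+K$, and none can be certified twice.

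We require that the control-state at $\nm{halt}$ and some of the certified processes form a region in $U$. As for the start, this is a condition on differences of times, so a sentence expresses it. It can be met iff the final region is in $\uc{U}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:cost}]
Sampled costs are natural numbers here. By Lemma~\ref{lem:sample}, we must decide whether $\Cost_\theta(\pi)\le v$ for some computation $\pi$ that ends in $\qfin$ and some admissible $\theta$. We reduce this to Theorem~\ref{thm:phase} with $T=v+1$.

The new control-state also stores a \emph{budget}, initially $v$, and a \emph{stage} $k\le v$, initially $0$. The budget may not become negative. Each non-idle place $p$ is replaced by copies $(p,0),\dots,(p,v)$ with the same invariant. At time $0$, one process is set aside as a \emph{timer}. It uses the clock $x_0$ and stays in new idle places. The rules are as follows.
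\begin{itemize}
\item A \emph{sample} resets the timer. The first sample requires $0<x_0<1$, and later ones require $x_0=1$. A sample either is a barrier or increases the stage by one.
\item Each original rule is copied for each stage. It uses only copies of the current stage, and deducts its price from the budget. It also checks the timer, for $x_0<1$ before the first sample and for $0<x_0<1$ afterwards.
\item A \emph{payment} moves a process from $(p,i)$ to $(p,i+1)$, where $i$ is below the current stage. It resets no clock and deducts $\Price(p)$.
\item In $\qfin$, under the same check of the timer, the controller may \emph{close}. After that, only payments are allowed, together with the retirement of processes of the current stage to a new idle place. Finally, a barrier leads to the new target.
\end{itemize}

Suppose that $\Cost_\theta(\pi)\le v$. Follow $\pi$ and sample at the times $j+\theta$. If the configuration is quiet, use the barrier. Otherwise increase the stage, and let all non-idle processes pay at once. Each sample of the second kind costs at least $1$, so there are at most $v$ of them. At the end of $\pi$, close and retire all non-idle processes at once. The initial configuration, the other samples and the final configuration are quiet. Hence this computation is $(v+1)$-phased.

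Conversely, take a phased computation that reaches the new target. Its original steps, up to the closing at some time $d$, form a computation $\pi$ that ends in $\qfin$. If there is no sample, then $d<1$, and any $\theta\in(d,1)$ gives $\Cost_\theta(\pi)=\nm{fire}(\pi)\le v$.

Otherwise, let $\theta_0$ be the time of the first sample. The checks of the timer force a sample at every time $j+\theta_0<d$. They also exclude original steps and the closing at times of the form $j+\theta_0$, except for original steps that precede the first sample. So, for $\theta$ slightly larger than $\theta_0$, the rates in $\Cost_\theta(\pi)$ are the rates at the samples.

At a barrier, the rate is $0$. After a sample that increases the stage, a process in a copy of $p$ can neither take an original edge nor retire until it has paid $\Price(p)$ for this increase. The last configuration is quiet, so all these payments are made. Therefore $\Cost_\theta(\pi)$ is at most the total amount deducted, which is at most $v$.
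\end{IEEEproof}

\end{document}
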